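\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title{The Range of Injectivity of the Generalized Vaserstein Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be an affine algebra of dimension $d$, with arbitrary singularities, over a perfect field $k$. We prove that the generalized Vaserstein symbol is injective if $d+\cd(k)\leq 5$, where for $d\geq 4$ we assume $d!\in k^{\times}$. This bound is sharp for every $d\geq 3$. In dimension $3$ we determine all admissible perfect base fields: the symbol is bijective for all affine threefolds over $k$ if and only if $\cd_2(k)\leq 2$ and $\cd_3(k)\leq 2$. The proof rests on a new injective stability theorem for automorphisms of projective modules over singular affine algebras.
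\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies when the Vaserstein symbol and its generalization to projective modules are injective. For a commutative ring $R$, Suslin and Vaserstein \cite[\S 5]{SV} attached an alternating $4\times 4$-matrix of Pfaffian $1$ to a unimodular row of length $3$. This gives a map
\[
V: Um_3(R)/E_3(R)\rightarrow W_E(R)
\]
to the elementary symplectic Witt group, which we call the classical symbol. Now let $P_0$ be a projective $R$-module of rank $2$ with a trivialized determinant, and let $Um(P_0\oplus R)$ be the set of epimorphisms $P_0\oplus R\to R$. Syed \cite{Sy} constructed the generalized Vaserstein symbol
\[
V: Um(P_0\oplus R)/E(P_0\oplus R)\rightarrow \tilde V(R)\cong W_E(R),
\]
which recovers the classical one for $P_0=R^2$. He showed that it is bijective if $R$ is a regular Noetherian ring of dimension $2$, or a regular affine algebra of dimension $3$ over a perfect field $k$ with $\cd(k)\leq 1$ and $6\in k^{\times}$ (\cite[Theorem 4.15]{Sy}).

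The theorem in dimension $3$ extends a result of Rao and van der Kallen \cite{RvdK} on the classical symbol. Both rest on improved injective stability for $K_1$ of regular algebras; see also \cite{BR}. For smooth affine fourfolds over an algebraically closed field with $6\in k^\times$, the classical symbol is injective as a consequence of \cite[Corollary 7.7]{FRS}. For the same fourfolds, Brazelton, Opie and Syed \cite[Theorem 4.13]{BOS} proved the bijectivity of the variant of the generalized symbol defined on $SL(P_0\oplus R)$-orbits. In the other direction, injectivity fails for the real $3$-sphere \cite{RvdK}, and Fasel \cite{Fa} found a topological criterion for smooth real threefolds. All these results on threefolds and fourfolds concern regular rings.

We remove the regularity assumption and enlarge the range of dimensions and base fields (Theorem \ref{T:inj} in the text):

\medskip\noindent
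\textbf{Theorem 1.} Let $R$ be an affine algebra of dimension $d\geq 3$ over a perfect field $k$. If $d\geq 4$, assume that $d!\in k^{\times}$. Suppose that $d+\cd_\ell(k)\leq 5$ for all primes $\ell\leq d$; this holds in particular if
\[
d+\cd(k)\leq 5.
\]
Then the generalized Vaserstein symbol is injective for every $P_0$. If $d=3$, it is bijective. It is also bijective for every Noetherian ring of dimension $\leq 2$.

\medskip
For example, the symbol is bijective for every affine threefold over a $p$-adic field, a totally imaginary number field or any finite field. It is injective for every affine fourfold over $\mathbb{C}(t)$ and every affine fivefold over $\mathbb{C}$. The assertion in dimension $\leq 2$ needs only a small change in the argument of \cite{Sy} and is included for completeness.

Beyond the bound $5$, injectivity fails even for smooth algebras and free $P_0$ (Theorem \ref{T:sharp} in the text):

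\medskip\noindent
\textbf{Theorem 2.} Let $k$ be a perfect field and $d\geq 3$. Suppose that $d+\cd_\ell(k)\geq 6$ for a prime $\ell\in\{2,3\}$ which is invertible in $k$. Then there is a smooth affine $k$-algebra of dimension $d$ whose classical Vaserstein symbol is not injective.

\medskip
Thus there are counterexamples in every dimension $d\geq 6$ over every perfect field. Together, the two theorems give a characterization of base fields (Corollary \ref{C:iff} in the text):

\medskip\noindent
\textbf{Theorem 3.} Let $k$ be a perfect field. The generalized Vaserstein symbol is bijective for all affine $k$-algebras of dimension $3$ if and only if $\cd_2(k)\leq 2$ and $\cd_3(k)\leq 2$. If $6\in k^\times$, it is injective for all affine $k$-algebras of dimension $4$ if and only if $\cd_2(k)\leq 1$ and $\cd_3(k)\leq 1$.

\medskip
We do not know whether the assumption $d!\in k^\times$ can be dropped for $d=4,5$, nor what the exact condition on $\cd_5(k)$ is for $d=5$. We make no claim about surjectivity for $d\geq 4$.

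The stability result behind Theorem 1 holds in all dimensions. Here is a simplified form (Theorem \ref{T:stab} and Corollary \ref{C:stab} in the text):

\medskip\noindent
\textbf{Theorem 4.} Let $R$ be an affine algebra of dimension $d\geq 3$ over a perfect field $k$. Let $P=P'\oplus R$ be projective with trivial determinant and of rank $n\geq\max(4,\,d-1+\cd(k))$. If $n\leq d$, assume that $(d+1)!\in k^\times$. Then every stably elementary automorphism of $P$ is elementary.

\medskip
The proof follows a principle that goes back to Suslin \cite{Su1}: the obstruction group is divisible for cohomological reasons, and it has bounded exponent because factorial rows are completable. To treat singularities, we replace $X=\Spec R$ by the henselization $X^h$ of an affine space along $X$, as is familiar from rigidity arguments in $K$-theory. Motivic homotopy theory applies to $X^h$, but its dimension is large. The main point is that $X^h$ nevertheless satisfies the vanishing theorems of a $d$-dimensional variety. We prove this with a variant of Chow's method of moving by projections and with Gabber's affine base change theorem. The use of Postnikov towers with $\mathbb{P}^1$-stable layers is taken from \cite{BY}, \cite{Ba2} and \cite{ABH}. The examples in Theorem 2 use Mohan Kumar's idea \cite{MK} of removing a hypersurface with restricted residue fields and then spreading out. We detect them with Voevodsky's \v{C}ech simplicial schemes.

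Section \ref{S2} collects the results we need on elementary automorphisms and motivic spaces. Section \ref{S3} contains the vanishing theorems for $X^h$. The four theorems above are proven in Section \ref{S4}.

\subsection*{Notation and Conventions}

Rings are commutative and projective modules are finitely generated. An affine algebra is any algebra of finite type over a field. The field $k$ is perfect of exponential characteristic $p$, and $\cd_\ell(k)$ is the $\ell$-cohomological dimension of its absolute Galois group. We write $S^{a,b}=S^{a-b}\wedge\Gm^{\wedge b}$ and
\[
Q_{2r-1}=SL_r/SL_{r-1}\simeq\A^r\setminus 0\simeq S^{2r-1,r}.
\]
A scheme regarded as a motivic space is tacitly replaced by its motivic localization. For a motivic space or spectrum $\cE$, we denote by $\cE(U)$ its space or spectrum of sections and by $\upi_i\cE$ its homotopy sheaves. For spectra we put $\cE^i(U)=\pi_{-i}\cE(U)$. The symbol $\Sigma^\infty$ stands for $S^1$-stabilization. Cohomology is Nisnevich cohomology unless stated otherwise.

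\section{Preliminaries on projective modules and motivic spaces}\label{S2}

In this section, we reduce the injectivity of the symbol to a stability property of automorphism groups. We then recall some theorems of motivic homotopy theory and use them to reformulate this property.

\subsection{Elementary automorphisms and the Vaserstein symbol}

Let $P=P'\oplus R$ be projective of rank $\geq 3$. The group $E(P)$ is generated by the automorphisms $id+s$, where $s$ is a map $P'\to R$ or $R\to P'$. We use two results of \cite{BBR}, recalled in \cite[Theorem 2.12]{Sy}. First, $E(P)$ is the group generated by all transvections, so it does not depend on the decomposition. Second, there is a local-global principle: if $\rho\in Aut(P[T])$ satisfies $\rho(0)=id$ and $\rho_{\mathfrak m}\in E(P_{\mathfrak m}[T])$ for all maximal ideals $\mathfrak m$ of $R$, then $\rho\in E(P[T])$.

We say that $P$ has property (S) if
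\[
Aut(P)\cap E(P\oplus R)=E(P).
\]

\begin{Lem}\label{L:lift}
Let $I$ be an ideal in the Jacobson radical of a ring $A$. If the $A$-module $P=P'\oplus A$ has property (S), then so does the $A/I$-module $P/IP$.
\end{Lem}

\begin{proof}
Let $\sigma\in Aut(P/IP)$ with $\sigma\oplus 1$ elementary. Lift $\sigma\oplus1$ to an element $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&u\end{smallmatrix}\right)$ of $E(P\oplus A)$. Then $u\in 1+I$ is a unit, so $(\alpha-\beta u^{-1}\gamma)\oplus u$ is elementary. Multiplying by the elementary automorphism $id_{P'}\oplus u\oplus u^{-1}$, we obtain an elementary automorphism $\tilde\sigma\oplus 1$ with $\tilde\sigma$ lifting $\sigma$. By assumption $\tilde\sigma$ is elementary, and hence so is $\sigma$.
\end{proof}

The next proof is that of \cite[Theorem 2.15]{Sy}, except that the isotopy is chosen to be stably elementary. This makes regularity unnecessary.

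\begin{Lem}\label{L:dim2}
If $R$ is Noetherian of dimension $\leq 2$, then every $P=P'\oplus R$ of rank $\geq 4$ has property (S).
\end{Lem}

\begin{proof}
Suppose that $\sigma\oplus1$ is elementary. Choose $\tau\in E((P\oplus R)[T])$ with $\tau(0)=id$ and $\tau(1)=\sigma\oplus 1$. Put $e=(0,1)$ and $h=T^2-T$, and write $\tau e=e+hw$. The element $e+Yw$ is unimodular over the ring $R[T,Y]/(Y^2-hY)$, which has dimension $\leq 3$. By \cite[Chapter IV, Theorem 3.4]{Bs}, it equals $\varphi(Y)e$ for an elementary $\varphi(Y)$. Then $\chi=\varphi(h)\varphi(0)^{-1}$ is elementary, is the identity modulo $h$, and satisfies $\chi e=\tau e$. So $\chi^{-1}\tau$ induces a stably elementary $\rho\in Aut(P[T])$ with $\rho(0)=id$ and $\rho(1)=\sigma$.

The rings $R_{\mathfrak m}[T]$ have stable rank $\leq 3$. Indeed, if $\dim R_{\mathfrak m}=2$ and $s\in\mathfrak mR_{\mathfrak m}$ avoids the minimal primes, then the spectrum is the union of the subspaces $V(s)$ and $D(s)$ of dimension $\leq 2$, and \cite[Lemma 7.5]{SV} applies. By Vaserstein's stability theorem for $K_1$, every $\rho_{\mathfrak m}$ is elementary. The local-global principle shows that $\rho$ is elementary, and hence so is $\sigma$.
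\end{proof}

Let $P_0$ be as in the introduction and put $P_n=P_0\oplus Re_3\oplus\dots\oplus Re_n$. An epimorphism $a:P_3\to R$, together with a section, determines a non-degenerate alternating form $\omega_a$ on $P_4$. The symbol is $V(a)=[P_4,\chi_0\perp\psi_2,\omega_a]$, where $\chi_0$ is the determinant form on $P_0$ and $\psi_2$ is the standard form on $R^2$. It is surjective if $R$ is Noetherian of dimension $\leq 3$ (\cite[Theorem 4.5 and Section 4.4]{Sy}). For injectivity we use a variant of \cite[Theorem 4.14]{Sy} which requires nothing of $P_5$.

\begin{Prop}\label{P:crit}
If $P_4$ and all $P_n$ with $n\geq 6$ have property (S), then the generalized Vaserstein symbol is injective.
\end{Prop}

\begin{proof}
Let $V(a)=V(b)$. For $n\geq 6$, stably elementary automorphisms of $P_n$ are elementary. Hence \cite[Lemmas 4.9, 2.8 and 2.9]{Sy} provide $\alpha\in E(P_6)$ with $\alpha^t(\omega_a\perp\psi_2)\alpha=\omega_b\perp\psi_2$.

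Let $\varepsilon$ be a generator of $E(P_5\oplus Re_6)$ and $\chi$ any non-degenerate alternating form on $P_6$. By \cite[Lemma 2.7]{Sy} there is $\varphi\in Aut(P_5)$ with $(\varphi\oplus1)\varepsilon^{-1}\in Sp(\chi)$, and the $\varphi$ constructed there is a transvection. So $\varepsilon$ and $\varphi\oplus 1$ have the same effect on $\chi$. Applying this to the factors of $\alpha$ one after another, we may assume that $\alpha=\gamma\oplus 1$ with $\gamma\in E(P_5)$.

Pairing with $e_6$ shows that $\gamma$ preserves the projection $P_5\to Re_5$. It therefore restricts to $\beta\in Aut(P_4)$ with $\beta\oplus 1\in E(P_5)$ and $\beta^t\omega_a\beta=\omega_b$. By assumption $\beta\in E(P_4)$. The proof of \cite[Lemma 4.13]{Sy} shows that such an equation with $\beta$ elementary forces $b\in aE(P_3)$.
\end{proof}

\subsection{Motivic homotopy theory}

For a smooth $k$-scheme $U$ and $r\geq0$, let $t_r$ be the $t$-structure on $\SH^{S^1}(U)$ whose non-negative part is generated under colimits and extensions by the objects $\Gm^{\wedge r}\wedge Y_+$ with $Y$ smooth over $U$. Smooth pullbacks are $t_r$-exact, since they and their left adjoints preserve these generators. Let $\mathcal C_r\subset\SH(k)$ be the subcategory of $\mathbb P^1$-spectra generated in the same way. We need the following results.

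\begin{itemize}
\item[(M1)] (Morel \cite{Mo}.) Higher homotopy sheaves are strictly $\A^1$-invariant. The cohomology of such a sheaf $\bF$ is computed by the Rost--Schmid complex, whose term of degree $i$ involves only the contraction $\bF_{-i}$ at points of codimension $i$. The spaces $SL_m/SL_n$ are $(n-1)$-connected, and $\upi_nQ_{2n+1}=\bK^{MW}_{n+1}$ for $n\geq2$. If $Y$ is $(n-1)$-connected with $n\geq 2$, then the fiber of $Y\to\Omega^\infty\Sigma^\infty Y$ is $(2n-2)$-connected.

\item[(M2)] (Bachmann \cite[\S 4]{Ba2}, building on \cite[\S 6]{BY}; see also \cite[Theorem 2.2.30]{ABH}.) For $r\geq 3$, every object in the heart of $t_r$ over $k$ is the underlying $S^1$-spectrum of an object of $\mathcal C_r$.

\item[(M3)] Let $f_q$ and $s_q$ denote the effective covers and the slices. If $\cE\in\mathcal C_r$ and $q\geq r$, then $f_q\cE$ and $s_q\cE$ lie in $\mathcal C_q\subset\mathcal C_r$ (\cite[Proposition 4]{Ba1}). Slices are modules over $s_0\mathbb S=H\Z$ (\cite{Le1}, \cite{Pe}).

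\item[(M4)] (Riou \cite[Appendix B]{LYZ}.) For a prime $\ell\neq p$, the suspension spectrum of any smooth variety lies in the thick subcategory of $\SH(k)_{(\ell)}$ generated by smooth projective varieties.

\item[(M5)] (Levine \cite[Theorem 7.3]{Le2}.) Let $k$ be infinite with $\cd(k)<\infty$, and let $\cE=\Gm^{\wedge r}\wedge Y_+$ with $Y$ smooth and projective. For all $i,m,N$ there is $q\geq m$ such that $\upi_i(f_q\cE)[1/p]\to\upi_i(f_m\cE)[1/p]$ is zero on smooth schemes of dimension $\leq N$.
\end{itemize}

The property in (M5) says that certain towers are pro-zero, so it passes to cones and retracts. By (M4), it therefore holds for $(\Gm^{\wedge r}\wedge Y_+)/\ell$ for every smooth $Y$ and $\ell\neq p$.

We also recall that, if $k$ is not formally real, the elements of rank $0$ in $GW(k)$ are nilpotent and killed by a power of $2$.

\subsection{Automorphism groups as motivic spaces}

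Let $U=\Spec B$ be smooth over $k$, and let $P=P'\oplus B$ be projective of rank $n\geq 3$ with a trivialized determinant. If $SL_n$ acts on a pointed smooth $k$-scheme $Y$ and fixes the base point, we can form the associated bundle $\cY$ over $U$. Our examples are the group schemes
\[
\cG_m=SL(P\oplus B^m)
\]
and their quotients $\cG_m/\cG_j$. We call an object over $U$ \emph{constant} if it is pulled back from $k$.

\begin{Lem}\label{L:const}
The higher homotopy sheaves of $\cY$, of $\Sigma^\infty\cY$ and of the fiber of $\cY\to\Omega^\infty\Sigma^\infty\cY$ are canonically the pullbacks of the corresponding sheaves for $Y$. The same holds for the layers of the $t_r$-Postnikov tower of $\Sigma^\infty\cY$.
\end{Lem}

\begin{proof}
A local basis of $P$ of determinant $1$ gives local isomorphisms of the required kind. Two such bases differ, Zariski locally, by an element of the elementary group $E_n$. Its action on $Y$ is pointed $\A^1$-homotopic to the identity. So the local isomorphisms are independent of the basis. They glue because mapping spaces between objects of a heart are discrete.
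\end{proof}

\begin{Lem}\label{L:exact}
We have $\pi_0\cG_0(U)=SL(P)/E(P)$. For every $m\geq1$ there is an exact sequence of groups
\[
\pi_1\cG_m(U)\to\pi_1(\cG_m/\cG_0)(U)\xrightarrow{\partial}SL(P)/E(P)\to SL(P\oplus B^m)/E(P\oplus B^m).
\]
\end{Lem}

\begin{proof}
Torsors under $\cG_0$ are vector bundles with trivialized determinant. By Lindel's theorem they are homotopy invariant on smooth affine $U$-schemes. Hence \cite[Theorem 2.4.2]{AHW}, applied over the base $U$ with the trivial subgroup, shows that $\pi_0\cG_0(U)$ is the quotient of $SL(P)$ by naive $\A^1$-homotopies. Vorst's theorem \cite{Vor} gives $SL_n(B_{\mathfrak m}[T])=E_n(B_{\mathfrak m}[T])$. By the local-global principle, the elements homotopic to the identity are thus exactly those of $E(P)$.

Finally, $\cG_0\to\cG_m\to\cG_m/\cG_0$ is an $\A^1$-fiber sequence, because locally on $U$ it is the standard one $SL_n\to SL_{n+m}\to SL_{n+m}/SL_n$.
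\end{proof}

Write $Q_{2r-1}=\{\sum x_iy_i=1\}$. Suslin constructed a morphism $Q_{2r-1}\to SL_r$ with first row $(x_1,x_2,x_3^2,\dots,x_r^{r-1})$ whose class generates $SK_1(Q_{2r-1})\cong\Z$ (\cite{Su1}, \cite[\S 2]{Su2}). Transposing and multiplying by constant matrices, we get a pointed morphism
\[
\beta_r:Q_{2r-1}\to SL_r
\]
which still represents a generator, and whose composite $\delta_r$ with the projection to $Q_{2r-1}$ has a degree of rank $(r-1)!$ in $GW(k)$. If $k$ is not formally real, (M1) shows that for some $s$
\begin{equation}\label{E:degree}
2^s(\delta_r)_*=2^s(r-1)!\quad\text{on }\upi_iQ_{2r-1}\text{ for }i\leq 2r-4.
\end{equation}

\section{The henselization along an affine variety}\label{S3}

In this section, $k$ is not formally real, $3\leq d<N$, and $X\subset\A^N$ is a reduced closed subscheme of dimension $\leq d$. The henselization $X^h$ of $\A^N$ along $X$ is the limit of the affine \'etale neighborhoods $U$ of $X$. We show that it behaves cohomologically like an affine variety of dimension $d$.

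Sections and cohomology over $X^h$ are defined as colimits over these $U$. All of them have dimension $N$, so only finitely many Postnikov layers contribute to a given homotopy group. More generally, $U^h_Z$ denotes the henselization of $U$ along a closed subscheme $Z$.

\subsection{A moving lemma}

For a prime $\ell$, let $k_\ell$ be the fixed field of a Sylow pro-$\ell$ subgroup of the absolute Galois group. It is infinite, it satisfies $\cd(k_\ell)=\cd_\ell(k)$, and it contains $\mu_\ell$ if $\ell\neq p$.

\begin{Lem}\label{L:sylow}
Let $\cE\in\SH(k)$. A class in $\cE^i(X^h)$ which vanishes after base change to $k_\ell$ has finite order prime to $\ell$.
\end{Lem}

\begin{proof}
The class vanishes over a finite extension of degree $m$ prime to $\ell$. By transfer, it is killed by an element of $GW(k)$ of rank $m$. This element differs from $m$ by a nilpotent element, so it divides a power of $m$.
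\end{proof}

Let $\mathcal S$ be a finite set of smooth irreducible locally closed subvarieties of $U$. We call a closed subscheme $X'\subset U$ \emph{$\mathcal S$-general} if
\[
\dim(X'\cap S)\leq d-\codim_US\quad\text{for all }S\in\mathcal S,
\]
and if the scheme $X'\cap S$ is reduced whenever $\codim_US=d$. A negative bound means that the intersection is empty. By stratifying, we can impose the dimension condition for any finite family of closed subsets.

\begin{Lem}\label{L:move}
Let $k$ be infinite and let $\cE\in\SH(k)$ satisfy $\cE^i(\Spec k)=0$. Let $U$ be an affine \'etale neighborhood of $X$ and $\alpha\in\cE^i(U)$. Suppose there is an $\mathcal S$ such that $\alpha$ vanishes on $U^h_{X'}$ for every $\mathcal S$-general $X'$. Then $\alpha$ vanishes on $X^h$.
\end{Lem}

\begin{proof}
Let $x=(x_1,\dots,x_N):U\to\A^N$ be the given \'etale map and $J\subset\mathcal O(U)$ the ideal of $X$. The map $k[x]\to\mathcal O(U)/J^2$ is surjective. So there are $y_1,\dots,y_m\in J^2$ such that $(x,y):U\to\A^{N+m}$ is a closed immersion. We include among the $y_j$ a set of generators of the ideal $J^2$, as well as their products with a set of algebra generators of $\mathcal O(U)$. Then the $y_j$ span $\mathcal O_u/\mathfrak m_u^2$ at every geometric closed point $u\notin X$.

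For an $N\times m$-matrix $\Lambda$ over $k$, consider
\[
\pi=x+\Lambda y:U\to\A^N.
\]
These maps form an open chart in the Grassmannian of linear projections, so $\pi$ is finite for general $\Lambda$. Since $\pi\equiv x$ modulo $J^2$, the map $\pi$ is \'etale along $X$ and is the identity on $X$. Therefore $\pi^{-1}(X)=X\sqcup X'$ as schemes.

We claim that $X'$ is $\mathcal S$-general for general $\Lambda$. For fixed $u\notin X$, the $1$-jet of $\pi$ at $u$ is a surjective affine-linear function of $\Lambda$. So the condition $\pi(u)\in X$ has codimension $\geq N-d$ in the space of matrices. Counting dimensions on the set of pairs $(u,\Lambda)$ with $u\in S\setminus X$ gives the required inequality. Next, consider the condition that $\pi(u)\in X$ and that either $X$ is not smooth of dimension $d$ at $\pi(u)$, or $\pi|_S$ is not transversal to $X$ at $u$. If $\codim S=d$, this condition has codimension $>N-d=\dim S$. So it occurs nowhere for general $\Lambda$, and the claim follows.

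The map $\pi$ is proper, and its source and target are smooth of dimension $N$ with trivial tangent bundles. Hence there is a pushforward $\pi_*:\cE^i(U)\to\cE^i(\A^N)$ which is additive in the source and compatible with \'etale base change (\cite{DJK}). Henselization commutes with finite base change, so
\[
U\times_{\pi,\A^N}X^h=U^h_X\sqcup U^h_{X'},
\]
and the first summand maps isomorphically to $X^h$. Now $\pi_*\alpha\in\cE^i(\A^N)=0$, and $\alpha$ vanishes on the second summand. Therefore it vanishes on the first summand $U^h_X$, which $x$ identifies with $X^h$.
\end{proof}

\subsection{Vanishing of sheaf cohomology}

We use two theorems on \'etale cohomology. The first is Gabber's theorem \cite{Ga}: for $U$ affine and a torsion sheaf $G$, one has $H^*_{et}(U^h_Z,G)=H^*_{et}(Z,G|_Z)$. The second is Artin's theorem \cite[Expos\'e XIV]{SGA}: for an affine morphism $f:Z\to U$ of $k$-varieties and $\ell\neq p$, the constructible sheaf $R^sf_*\Z/\ell$ has support of dimension $\leq\dim Z-s$, and an affine $k$-scheme $Z$ of finite type has \'etale $\ell$-cohomological dimension $\leq\dim Z+\cd_\ell(k)$.

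\begin{Prop}\label{P:van}
The following groups vanish:
\begin{itemize}
\item[a)] $H^i(X^h,\bF)$, for $i>d$ and any strictly $\A^1$-invariant sheaf $\bF$ over $k$;
\item[b)] $H^i(X^h\times Y,\bK^M_j/\ell)$, for all $i$, if $\ell\neq p$ is prime, $Y$ is smooth of pure dimension $e$ and $j>d+e+\cd_\ell(k)$;
\item[c)] $H^d(X^h,\bK^M_j/p)$, for $p>1$ and $j>d$.
\end{itemize}
\end{Prop}

\begin{proof}
In each case we take a class $\alpha$ defined on some $U$ and verify the hypothesis of Lemma \ref{L:move}.

a) We first pass to a $\mathbb P^1$-spectrum. Let $\bF'\to\bF$ be the connective cover for $t_3$, with cofiber $\bF''$. Then $\bF'$ lies in the heart of $t_3$. The sheaves $\upi_j\bF''$ vanish for $j<0$ by Morel's connectivity theorem. For $j\geq 0$, their third contractions vanish by the definition of the cover. The Rost--Schmid complex now gives $(\bF'')^i(U)=0$ for $i\geq 3$. By (M2), $\alpha$ therefore lifts to $\cE^i(U)$ for some $\cE\in\mathcal C_3$.

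Since $\cE$ is connective, $\cE^i(\Spec k)=0$. Moreover, $\cE^i(U)$ has a finite filtration by subquotients of the groups $H^{i+j}(U,\upi_j\cE)$ with $j\geq0$. So the lift vanishes outside a closed subset of codimension $\geq i>d$. A general $X'$ misses this subset. Lemma \ref{L:move} applies over every $k_\ell$, and Lemma \ref{L:sylow} finishes the proof.

b) By Lemma \ref{L:sylow} we may assume that $k=k_\ell$; put $c=\cd(k)$. By the norm residue theorem \cite{Vo2}, $\bK^M_j/\ell$ is the sheaf associated with $H^j_{et}(-,\Z/\ell)$. The theory $H^*(-\times Y,\bK_j^M/\ell)$ is representable in $\SH(k)$. It vanishes on $\Spec k$ because $j>e+c$.

Represent $\alpha$ by a Gersten cocycle on $U\times Y$. Each of its finitely many components extends to a class $\sigma\in H^{j-i}_{et}(Z,\Z/\ell)$, where $Z\subset U\times Y$ is affine and locally closed of dimension $N+e-i$. Let $f:Z\to U$ be the projection. By Artin's theorem, the support of $R^sf_*\Z/\ell$ has codimension $\geq i+s-e$. Choose $\mathcal S$ to stratify the closures of all these supports. If $X'$ is $\mathcal S$-general, then $(R^sf_*\Z/\ell)|_{X'}$ is supported in dimension $\leq d+e-i-s$. Hence
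\[
H^a_{et}(U^h_{X'},R^sf_*\Z/\ell)=H^a_{et}(X',R^sf_*\Z/\ell)=0\quad\text{for }a+s>d+e+c-i.
\]
Since $j-i>d+e+c-i$, the Leray spectral sequence shows that $\sigma$ vanishes on $Z\times_UU^h_{X'}$. So the cocycle itself pulls back to zero.

c) We may assume that $k=k_p$. Represent $\alpha$ by a finite sum of symbols $\{u_1,\dots,u_s\}$, with $s=j-d\geq 1$, at points of codimension $d$. Let $Z$ be the closure of these points, and $Z_0\subset Z$ a dense smooth open subset on which the entries are units. A general $X'$ misses $Z\setminus Z_0$ and meets $Z_0$ in a finite reduced scheme.

Write $U^h_{X'}=\Spec A'$ and let $I'\subset A'$ be the ideal of $X'$. The preimage of $Z$ is a finite disjoint union of schemes $W=\Spec\mathcal O$, where $\mathcal O$ is regular local with maximal ideal $I'\mathcal O$. Its residue field is perfect. Changing the $u_\nu$ by $p$-th powers, we are reduced to a cocycle $(W,\{u_1,\dots,u_s\})$ with all $u_\nu\in 1+I'\mathcal O$.

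Lift a basis of the conormal module of $W$ to $z_1,\dots,z_d\in A'$. Then $V(z)=W\sqcup W'$ as schemes. By the Chinese remainder theorem, there are $\tilde u_\nu\in 1+I'\subset A'^{\times}$ which restrict to $u_\nu$ on $W$ and to $1$ on $W'$. Pull back the class of the origin along $z:\Spec A'\to\A^d$. This gives a relation $[W]+\theta=0$ in $H^d(\Spec A',\bK^M_d)$, where $\theta$ is supported on $W'$. Now multiply by the global symbol $\{\tilde u_1,\dots,\tilde u_s\}$. This kills $\theta$ in the Gersten complex and turns $[W]$ into our cocycle, whose class is therefore zero.
\end{proof}

\begin{Kor}\label{C:freud}
Let $\cY$ be an associated bundle as in Lemma \ref{L:const} over a neighborhood of $X$. If its fiber is $(n-1)$-connected and $2n-2>d$, then $\pi_1\cY(X^h)\to\pi_1(\Sigma^\infty\cY)(X^h)$ is an isomorphism.
\end{Kor}

\begin{proof}
The fiber $\mathcal F$ of $\cY\to\Omega^\infty\Sigma^\infty\cY$ has constant homotopy sheaves, and these vanish in degrees $\leq d+1$ by (M1). By Proposition \ref{P:van} a), both $\pi_0$ and $\pi_1$ of $\mathcal F(X^h)$ are trivial.
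\end{proof}

\subsection{Divisibility of twisted cohomotopy groups}

\begin{Thm}\label{T:van}
Let $\ell\neq p$ be a prime and $r\geq d+\cd_\ell(k)$. Then $(\cE/\ell)^i(X^h)=0$ for all $\cE\in\mathcal C_r$ and $i\geq 1$.
\end{Thm}

\begin{proof}
We may assume that $k=k_\ell$. The assertion says that the spectrum $(\cE/\ell)(X^h)$ is connective. This property of $\cE$ is preserved by colimits, extensions and retracts.

First let $\cE=H\Z\wedge\Gm^{\wedge r}\wedge Y_+$ with $Y$ smooth. The group in question is then $H^{r+i}(X^h,M(Y)(r)/\ell)$, where $M(Y)$ is the motive of $Y$ (\cite[\S 5]{HKO}). We claim that
\begin{equation}\label{E:etale}
H^*(X^h,M(Y)(r)/\ell)\to H^*_{et}(X^h,M(Y)(r)/\ell)
\end{equation}
is an isomorphism in all degrees. It comes from a natural transformation of exact functors on $\SH(k)_{(\ell)}$. So by (M4) we may assume that $Y$ is projective of pure dimension $e$. By duality, the map becomes
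\[
H^{*+2e}(X^h\times Y,\Z/\ell(r+e))\to H_{et}^{*+2e}(X^h\times Y,\mu_\ell^{\otimes(r+e)}).
\]
By the Beilinson--Lichtenbaum theorem \cite{Vo2}, the cone of the underlying map of complexes has the cohomology sheaves $\bK^M_j/\ell$ with $j>r+e$. The claim thus follows from Proposition \ref{P:van} b).

The \'etale realization of $M(Y)(r)/\ell$ is a complex of Galois modules in cohomological degrees $\leq 0$. By the theorems of Gabber and Artin, the target of (\ref{E:etale}) vanishes in degrees $>d+\cd(k)$, and in particular in degree $r+i$.

It follows that the theorem holds for $H\Z\wedge\cE$ whenever $\cE\in\mathcal C_r$. Passing to retracts, it holds for every $H\Z$-module in $\mathcal C_r$.

It remains to treat the generators $\cE=\Gm^{\wedge r}\wedge Y_+$. By (M3), the theorem holds for all slices of $\cE$. Hence
\[
(f_q\cE/\ell)^i(X^h)\to(\cE/\ell)^i(X^h)
\]
is surjective for all $q\geq r$. By (M5), for large $q$ the morphism $f_q\cE/\ell\to\cE/\ell$ is a composite of $N+1$ morphisms, each of which is zero on $\upi_0,\dots,\upi_N$ over smooth schemes of dimension $N$. Each of them raises the Postnikov filtration on $(-)^i(U)$, which has at most $N+1$ steps. So the displayed map is also zero.
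\end{proof}

\begin{Kor}\label{C:div}
Let $P$ be as in Lemma \ref{L:exact}, over a neighborhood of $X$, and of rank $n\geq\max(4,d-1)$. Put $\cQ=\cG_1/\cG_0$ and $G=\pi_1\cQ(X^h)$. Then $G$ is abelian, and:
\begin{itemize}
\item[a)] if $\ell\neq p$ is prime and $n+1\geq d+\cd_\ell(k)$, then $G$ is $\ell$-divisible;
\item[b)] if $n=d+1$, then $G$ is $p$-divisible;
\item[c)] if $n\geq d+2$, then $G=0$.
\end{itemize}
\end{Kor}

\begin{proof}
We have $2n-2\geq n+2>d$, so $G=\pi_1(\Sigma^\infty\cQ)(X^h)$ by Corollary \ref{C:freud}. The fiber of $\cQ$ is $Q_{2n+1}\simeq S^n\wedge\Gm^{\wedge(n+1)}$.

a) By Lemma \ref{L:const} and (M2), the layers of the $t_{n+1}$-Postnikov tower of $\Sigma^\infty\cQ$ come from spectra $\Sigma^j\cE_j$ with $j\geq n$ and $\cE_j\in\mathcal C_{n+1}$. The $j$-connective cover for $t_{n+1}$ is also $j$-connective in the usual sense, so only finitely many layers matter. Theorem \ref{T:van} gives $(\cE_j/\ell)^{j-1}(X^h)=0$. Hence $\pi_1(\Sigma^\infty\cQ/\ell)(X^h)=0$, and this group contains $G/\ell$.

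b) Let $p>1$ and put $G_j=H^d(X^h,\bK_j^{MW})$. By Proposition \ref{P:van} a), we have $G=G_{d+2}$, and $H^d(X^h,-)$ is right exact on strictly $\A^1$-invariant sheaves. Since $\bK^{MW}_*/\eta=\bK^M_*$, Proposition \ref{P:van} c) gives $G_j=pG_j+\eta G_{j+1}$ for $j>d$. Thus $G=pG+\eta^sG_{d+2+s}$ for all $s$.

If $p$ is odd, then $4\eta=0$ and we are done. If $p=2$, a field $L$ of transcendence degree $\leq N$ over $k$ has $[L:L^2]\leq 2^N$. Its fundamental ideal therefore satisfies $I(L)^{N+1}=0$. For $j\geq1$, the image of $\eta^s$ in $K^{MW}_j(L)$ is $I(L)^sK_j^{MW}(L)$. So $\eta^{N+1}G_{d+N+3}=0$.

c) This follows from Proposition \ref{P:van} a), as $\cQ$ is $(n-1)$-connected.
\end{proof}

\section{Main results}\label{S4}

We now prove the stability theorem and apply it to the generalized Vaserstein symbol. Afterwards we construct the examples which show that the range obtained is sharp.

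\subsection{Injective stability over singular affine algebras}

\begin{Thm}\label{T:stab}
Let $k$ be perfect and not formally real, let $d\geq 3$, and let $R$ be an affine $k$-algebra of dimension $\leq d$. Let $P=P'\oplus R$ be projective of rank $n\geq 4$ with trivial determinant. Then $P$ has property (S) in each of the following cases:
\begin{itemize}
\item[a)] $n\geq d+2$;
\item[b)] $n=d+1$, and $\cd_\ell(k)\leq 2$ for all primes $\ell\leq d+1$;
\item[c)] $n=d$, $d!\in k^\times$, and $\cd_\ell(k)\leq 1$ for all primes $\ell\leq d$;
\item[d)] $n=d-1$, $(d+1)!\in k^\times$, and $\cd_\ell(k)=0$ for all primes $\ell\leq d+1$.
\end{itemize}
\end{Thm}

Case a) is the classical stable range.

\begin{proof}
Write $R=k[x_1,\dots,x_N]/I$ with $N>d$. Let $X=V(I)_{red}$ and $X^h=\Spec A$. Then $(A,IA)$ is a henselian pair with quotient $R$. So $P'$ and the trivialization of its determinant lift to $A$, and then descend to a neighborhood $U$. We keep the name $P$ for the lifted module. By Lemma \ref{L:lift}, it suffices to prove that
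\[
\Delta=\ker\bigl(\pi_0\cG_0(X^h)\to\pi_0\cG_1(X^h)\bigr)
\]
is trivial. By Lemma \ref{L:exact}, $\Delta$ is the cokernel of $\pi_1\cG_1(X^h)\to G$, with $G$ as in Corollary \ref{C:div}. This settles a).

By the same corollary, $\Delta$ is $n!$-divisible in cases b) and c), and $(d+1)!$-divisible in case d). We will show that it is killed by a power of the same integer.

\emph{Cases b) and c).} Here $n\geq d$. Let $\cY$ be a pointed $(n-1)$-connected space over $U$ whose homotopy sheaves are constant and strictly $\A^1$-invariant. Its Postnikov tower and Proposition \ref{P:van} a) give a natural exact sequence
\[
H^n(X^h,\upi_{n+1}\cY)\to\pi_1\cY(X^h)\to H^{n-1}(X^h,\upi_n\cY)\to 0.
\]
Apply this to the map from the $(n-1)$-connected cover of $\cG_1$ to $\cQ$. On the outer terms, it is induced by $\upi_iSL_{n+1}\to\upi_iQ_{2n+1}$ for $i=n,n+1$. By (\ref{E:degree}), multiplication by $2^sn!$ on $\upi_iQ_{2n+1}$ factors through this morphism. So the cokernels on the outer terms are killed by $2^sn!$, and $\Delta$ is killed by $(2^sn!)^2$.

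\emph{Case d).} Here $d=n+1$, and we need global versions of Suslin's maps. For $j=1,2,3$, let $\cQ_j=\cG_j/\cG_{j-1}$. This is an affine scheme with a base section over $U$. It is an affine bundle over the complement of the zero section in the vector bundle $P\oplus\mathcal O^j$. The localization sequence therefore gives an exact sequence
\[
0\to K_1(U)\to K_1(\cQ_j)\to K_0(U)\to 0,
\]
which is split by the base section. In the corresponding sequence over $k$, the class of $\beta_{n+j}$ maps to $\epsilon_j=\pm1$. Take the class in $K_1(\cQ_j)$ which is trivial on the base section and maps to $\epsilon_j$. Represent it by a matrix which is the identity on the base section. Its determinant is $1$, since all units on $\cQ_j$ come from $U$. For large $M$ we thus obtain pointed $U$-morphisms
\[
\kappa_j:\cQ_j\to SL_M\times U\subset\cG_M.
\]
Fix a finite affine open cover of $U$ trivializing $P$. On each member, $\kappa_j$ and $\beta_{n+j}$ have the same class in $K_1$. After enlarging $M$, they differ there by an element of the elementary group, so they are pointed $\A^1$-homotopic.

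Let $\mathcal W=\cG_M/\cG_0$. By Lemma \ref{L:exact}, $\Delta$ is a subquotient of the cokernel of
\[
\textstyle\bigoplus_j\pi_1\cQ_j(X^h)\to\pi_1\mathcal W(X^h).
\]
By Corollary \ref{C:freud}, this cokernel embeds into $\pi_1\mathcal D(X^h)$, where $\mathcal D$ is the cofiber of $\bigoplus_j\Sigma^\infty\cQ_j\to\Sigma^\infty\mathcal W$. On homotopy sheaves, the latter map agrees locally, hence globally, with the constant map induced by the $\beta_{n+j}$. So every $\upi_i\mathcal D$ is an extension of two constant strictly $\A^1$-invariant sheaves. By Proposition \ref{P:van} a), only the sheaves with $i\leq d+1=n+2$ contribute to $\pi_1\mathcal D(X^h)$. It remains to show that they are killed by a power of $(d+1)!$.

As $n+2\leq 2n-2$, we may use unstable homotopy sheaves. Put $W_m=SL_m/SL_n$, and work modulo the Serre class of sheaves killed by a power of $(d+1)!$. We claim that the map
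\[
\textstyle\bigoplus_{r=n+1}^m\upi_iQ_{2r-1}\to\upi_iW_m
\]
induced by the $\beta_r$ is an isomorphism for $n<m\leq n+3$ and $i\leq n+2$. For $m=n+1$, this is (\ref{E:degree}). For $m\geq n+2$, we have $n+3\leq 2m-4$. So (\ref{E:degree}) shows that $\beta_m$ splits the long exact sequence of $W_{m-1}\to W_m\to Q_{2m-1}$ in the relevant degrees, and the claim follows by induction.

Finally, $SL_{n+M}/SL_{n+3}$ is $(n+2)$-connected. Hence $\upi_iW_{n+3}\to\upi_iW_{n+M}$ is an isomorphism for $i\leq n+1$ and an epimorphism for $i=n+2$. Therefore $\upi_i\mathcal D$ lies in the Serre class for $i\leq n+2$.
\end{proof}

\begin{Kor}\label{C:stab}
Under the hypotheses of Theorem 4, every stably elementary automorphism of $P$ is elementary.
\end{Kor}

\begin{proof}
As $\cd(k)$ is finite, $k$ is not formally real. Theorem \ref{T:stab} applies to $P\oplus R^m$ for all $m\geq 0$.
\end{proof}

\subsection{The injectivity of the generalized Vaserstein symbol up to dimension 5}

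\begin{Thm}\label{T:inj}
Let $P_0$ be a projective $R$-module of rank $2$ with a trivialized determinant. The generalized Vaserstein symbol is bijective in cases a) and b) below, and injective in cases c) and d):
\begin{itemize}
\item[a)] $R$ is Noetherian of dimension $\leq 2$;
\item[b)] $R$ is affine of dimension $3$ over a perfect field $k$ with $\cd_\ell(k)\leq 2$ for $\ell=2,3$;
\item[c)] $R$ is affine of dimension $4$ over a perfect field $k$ with $6\in k^\times$ and $\cd_\ell(k)\leq 1$ for $\ell=2,3$;
\item[d)] $R$ is affine of dimension $5$ over a perfect field $k$ with $30\in k^\times$ and $\cd_\ell(k)=0$ for $\ell=2,3,5$.
\end{itemize}
\end{Thm}

\begin{proof}
Surjectivity in dimension $\leq 3$ was recalled above. For injectivity we verify the hypothesis of Proposition \ref{P:crit}. In case a), it holds by Lemma \ref{L:dim2}.

In the other cases $\cd_2(k)$ is finite, so $k$ is not formally real. The module $P_4$ has property (S) by the case of Theorem \ref{T:stab} with the same letter. The modules $P_n$ with $n\geq 6$ are covered by Theorem \ref{T:stab} a), except for $P_6$ in dimension $5$, which is covered by Theorem \ref{T:stab} b).
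\end{proof}

\subsection{The failure of injectivity beyond the bound}

We first choose a suitable Galois symbol. Write $H^i(F)=H^i_{et}(F,\Z/\ell)$.

\begin{Lem}\label{L:symbol}
Let $\ell\in\{2,3\}$. Let $F$ be a field of characteristic $\neq\ell$ which is not formally real and has $\cd_\ell(F)\geq 3$. After replacing $F$ by a perfect algebraic extension, there are a perfect subfield $F_1\subset F$ and elements $a\in F_1^\times$ and $b,c\in F^\times$ such that
\[
\mu_{2\ell}\subset F_1,\qquad H^3(F_1)=0,\qquad (a,b,c)\neq 0\text{ in }H^3(F).
\]
\end{Lem}

\begin{proof}
Pass to the perfect closure and to the fixed field of a Sylow pro-$\ell$ subgroup. If $\ell=2$, also adjoin $\sqrt{-1}$. The absolute Galois group is torsion-free, so none of these steps changes $\cd_\ell$ (\cite[I.3.3]{Se}). The group is now pro-$\ell$, and hence $H^3(F)\neq0$.

Let $F_\infty=F(\mu_{\ell^\infty})$ and let $F_0$ be the prime field. In both cases below, $F_1$ will be the algebraic closure of $F_0(a)$ in $F$.

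If $H^3(F_\infty)\neq 0$, replace $F$ by $F_\infty$. The norm residue theorem provides a non-zero symbol $(a,b,c)$. Since $\cd_\ell F_0(\mu_{\ell^\infty})\leq 1$, we have $\cd_\ell(F_1)\leq 2$.

Otherwise $\Gamma=Gal(F_\infty/F)\cong\Z_\ell$. The Hochschild--Serre spectral sequence identifies $H^3(F)$ with $H^1(\Gamma,H^2(F_\infty))$, that is, with the coinvariants $H^2(F_\infty)_\Gamma$. Choose a symbol $(b,c)$ over $F_\infty$ with non-zero image in the coinvariants, and replace $F$ by $F(b,c)$. The image of $(b,c)$ in the coinvariants for the new group $\Gamma$ is still non-zero. Let $a$ generate the finite group $\mu_{\ell^\infty}(F)$. Then $(a)$ generates $H^1(\Gamma,\Z/\ell)$, and so $(a,b,c)\neq0$. Here $F_1$ is algebraic over $F_0$ and not formally real, so again $\cd_\ell(F_1)\leq 2$.
\end{proof}

We write $H^{*,*}$ for motivic cohomology with coefficients in $\Z/\ell$. Let $\mathcal P$ be the Steenrod operation $Sq^4$ if $\ell=2$, and $P^1$ if $\ell=3$. In both cases it has bidegree $(4,2)$, and it is given by a map of spectra compatible with base change (\cite{Vo1}, \cite{HKO}).

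\begin{Lem}\label{L:three}
Let $F$ be as in the conclusion of Lemma \ref{L:symbol}. There are a smooth affine threefold $X$ over $F$ and a map of pointed motivic spaces $g:X_+\to S^{8,5}$ such that the pullback $\xi\in H^{8,5}(X)$ of the fundamental class does not lie in $\mathcal P(H^{4,3}(X))$.
\end{Lem}

\begin{proof}
Let $L=F(\sqrt[\ell]{a})$. Embed $\bar X=(\mathbb P^1)^3$ into $\mathbb P^7$ by the Segre embedding, with coordinates $x_0,\dots,x_7$. Let $D\subset\bar X$ be the zero locus of the norm of $x_0+x_1t+\dots+x_7t^7$ for the algebra $F[t]/(t^{\ell^3}-a)$. Over any extension of $F$ in which $a$ is not an $\ell$-th power, this algebra remains a field, by Capelli's criterion. Since $\ell^3\geq 8$, the scheme $D$ has no point over such an extension. So all residue fields of $D$ contain $L$, and $D$ has a stratification by smooth $L$-schemes.

The complement $X=\bar X\setminus D$ is affine and contains every rational point $x$ of $\bar X$. Fix one, and define
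\[
g:X_+\to X/(X\setminus x)\simeq S^{6,3}\xrightarrow{\ id\wedge b\wedge c\ }S^{6,3}\wedge\Gm^{\wedge 2}=S^{8,5}.
\]

Let $\check C$ be the \v{C}ech simplicial scheme of $\Spec L$, and let $\mathcal T$ be the smash product of $H\Z/\ell$ with the cofiber of $\check C_+\to S^0$. The operation $\mathcal P$ acts on $\mathcal T$, compatibly with the map $H\Z/\ell\to\mathcal T$. All of this is defined over $F_1$.

The spectrum $\mathcal T$ vanishes after base change to $L$. By purity along the strata of $D$, we get $\mathcal T^{*,*}(\bar X)\cong\mathcal T^{*,*}(X)$. Moreover, the collapse map $\bar X_+\to S^{6,3}$ has a stable section, because $\bar X$ is a product of projective lines. Together these give a homomorphism
\[
H^{i,j}(X)\to\mathcal T^{i-6,j-3}(F)
\]
which commutes with $\mathcal P$ and sends $\xi$ to the image of $\{b,c\}$. It thus suffices to show that this image is not in $\mathcal P(\mathcal T^{-2,0}(F))$.

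Finite \'etale schemes are self-dual. So the skeletal filtration gives a spectral sequence with terms $H^{i+s,j}(L^{\otimes s})$, $s\geq0$, converging to $\mathcal T^{i,j}(F)$. Its first differentials are alternating sums of transfers. For fields, $H^{i,j}$ vanishes if $i>j$, and $H^{i,0}$ vanishes if $i\neq 0$. This has two consequences. First,
\[
\mathcal T^{2,2}(F)=K_2^M(F)/\bigl(\ell K_2^M(F)+N_{L/F}K^M_2(L)\bigr),
\]
and likewise over $F_1$. Second, $\mathcal T^{*,0}(F)$ is the homology of the complex $H^{0,0}(L^{\otimes\bullet})$. This complex is the same over $F_1$ and over $F$, so $\mathcal T^{-2,0}(F_1)\to\mathcal T^{-2,0}(F)$ is bijective.

Suppose that the image of $\{b,c\}$ lies in $\mathcal P(\mathcal T^{-2,0}(F))$. Then $\{b,c\}$ is congruent, modulo $\ell$ and norms from $L$, to some $\gamma\in K_2^M(F_1)$. The cup product with $(a)$ kills norms from $L$. Hence $(a,b,c)=(a)\cup\gamma$ comes from $H^3(F_1)=0$, a contradiction.
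\end{proof}

\begin{Thm}\label{T:sharp}
Let $k$ be perfect and $d\geq 3$. Assume that $d+\cd_\ell(k)\geq 6$ for some $\ell\in\{2,3\}$ invertible in $k$. Then there are a smooth affine $k$-algebra $R$ of dimension $d$ and a row $v\in Um_3(R)$ with $V(v)=0$ and $v\notin e_1E_3(R)$.
\end{Thm}

\begin{proof}
The field $F=k(t_1,\dots,t_{d-3})$ has $\cd_\ell(F)\geq3$ (\cite[II.4.2]{Se}). It suffices to find such a row on a smooth affine threefold over some algebraic extension of $F$. Indeed, this extension is a filtered union of smooth $k$-algebras of dimension $d-3$. The threefold, the row and the equation $V(v)=0$ descend to one of them. The descended row is not equivalent to $e_1$, since otherwise the original row would be.

We will use the following fact from \cite[\S 5]{SV}. For $\sigma\in SL_3(R)$, the element $V(e_1\sigma)$ is the image of $\sigma$ under the homomorphism $SK_1(R)\to W_E(R)$, $\tau\mapsto\tau^t\psi\tau$, where $\psi$ is the standard alternating matrix.

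\emph{The formally real case.} Here the example of \cite{RvdK} works. Let $R=F[x_0,\dots,x_3]/(\sum x_i^2-1)$, let $q$ be the universal unit quaternion, and let $\sigma\in SL_3(R)$ be conjugation by $q$ on pure quaternions. Then $1\oplus\sigma$ is the product of left multiplication by $q$ and right multiplication by $\bar q$. Each factor preserves a non-degenerate alternating form defined over $F$, so $V(e_1\sigma)=0$.

Suppose that $e_1\sigma\in e_1E_3(R)$. The coefficients in such a relation solve a finite system of polynomial equations over $\mathbb Q$. By the Artin--Lang theorem, this system has a solution in $\mathbb R$. This is impossible, because $e_1\sigma$ defines the Hopf map $S^3\to S^2$.

\emph{The remaining case.} Take $F$, $X$ and $g$ from Lemmas \ref{L:symbol} and \ref{L:three}. Let $\mathcal U$ be the tautological bundle of rank $2$ on the quaternionic projective line $HP^1\simeq S^{4,2}$. The class $c_2(\mathcal U)$ generates $CH^2(HP^1)$, and $\mathcal U\setminus0$ is an affine bundle over $\A^4\setminus 0$ (\cite{PW}). The projection $\mathcal U\setminus 0\to HP^1$ is thus a map $S^{7,4}\to S^{4,2}$ with cofiber $Th(\mathcal U)$. Smashing with $\Gm$, we obtain
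\[
\nu:S^{8,5}\to S^{5,3}\simeq Q_5.
\]
By \cite[\S 4.2]{AHW}, the class $\nu g$ is represented by a morphism $X\to Q_5$, and so by a unimodular row $(w_1,w_2,w_3)$. Put
\[
v=(w_1,w_2,w_3)\ \text{ if }\ell=2,\qquad v=(w_1,w_2,w_3^2)\ \text{ if }\ell=3.
\]

We first check that $V(v)=0$. If $\ell=2$, the characteristic is not $2$. Then $W_E(X)$ is a subgroup of $GW^3_1(X)$, and the symbol is the pullback of a universal reduced class on $Q_5$ (\cite{FRS}, \cite{AF}). The pullback of this class along $\nu$ lies in
\[
\widetilde{GW}{}^3_1(S^{8,5})=GW^{-2}_{-1}(F)=W^{-1}(F)=0.
\]
If $\ell=3$, then $v=e_1\sigma$, where $\sigma$ is the pullback along $\nu g$ of Suslin's completion of $(x_1,x_2,x_3^2)$. The class of $\sigma$ in $SK_1(X)$ comes from $\tilde K_1(S^{8,5})=K_{-1}(F)=0$. So again $V(v)=0$.

Now suppose that $v$ is elementarily equivalent to $e_1$. Squaring a coordinate has a degree of rank $2$, which is a unit in $GW(F)_{(3)}$. So for both values of $\ell$, the map $\nu g$ is zero in $\SH(F)_{(\ell)}$. In this category, $g$ then lifts to the fiber of $\nu$, which is $\Sigma^{0,1}Th(\mathcal U)$.

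Let $u\in\tilde H^{4,2}(Th(\mathcal U))$ be the Thom class. We have $Sq^4u=u^2=c_2(\mathcal U)u$ for $\ell=2$, and $P^1u=(c_1(\mathcal U)^2-2c_2(\mathcal U))u=c_2(\mathcal U)u$ for $\ell=3$. Hence $\mathcal P(u)$ generates $\tilde H^{8,4}(Th(\mathcal U))$. In particular, the fundamental class of $S^{8,5}$ pulls back to a multiple of $\mathcal P(\Sigma^{0,1}u)$ on the fiber. Pulling back further to $X$ gives $\xi\in\mathcal P(H^{4,3}(X))$, which contradicts Lemma \ref{L:three}.
\end{proof}

\begin{Kor}\label{C:iff}
Let $k$ be perfect. Let $d=3$, or let $d=4$ and $6\in k^\times$. The following statements are equivalent:
\begin{itemize}
\item[a)] the generalized Vaserstein symbol is injective for all affine $k$-algebras of dimension $d$ and all $P_0$;
\item[b)] the classical Vaserstein symbol is injective for all smooth affine $k$-algebras of dimension $d$;
\item[c)] $\cd_2(k)\leq 5-d$ and $\cd_3(k)\leq 5-d$.
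\end{itemize}
For $d=3$, one may replace ``injective'' by ``bijective''.
\end{Kor}

\begin{proof}
Clearly a) implies b). Theorem \ref{T:sharp} shows that b) implies c), since $\cd_p(k)\leq 1$ holds automatically in characteristic $p$. Theorem \ref{T:inj} shows that c) implies a). In dimension $3$ the symbol is always surjective.
\end{proof}

\end{document}
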